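\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{definition}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathcal J}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\Hh}{\mathfrak h}
\newcommand{\Aa}{\mathfrak a}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\varepsilon}

\title{\bf Singular reduction of Courant algebroids and generalized K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Bursztyn--Cavalcanti--Gualtieri reduction of Courant algebroids, generalized complex and generalized K\"ahler structures to proper actions which are not free. When the moment map is singular only because of isotropy, the reduced space is Whitney stratified and locally isomorphic to a linear symplectic quotient. This covers all Hamiltonian actions of compact groups on compact generalized complex manifolds, and answers a question of Goldberg. In the Hamiltonian generalized K\"ahler case we prove a Kempf--Ness theorem for each of the two underlying complex structures, so that the singular quotient is a normal complex space in two ways.
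\end{abstract}

\tableofcontents

\section{Introduction}

Many quotients of geometric interest are singular, since a group rarely acts freely on every level set of its moment map. In the classical geometries these singularities are well understood. A symplectic quotient is a stratified space, locally isomorphic to the quotient of a symplectic representation~\cite{SL}. A K\"ahler quotient is also a normal complex space, and agrees with the quotient of the semistable points by the complexified group~\cite{HL,Sj}.

Bursztyn, Cavalcanti and Gualtieri~\cite{BCG} placed symplectic, holomorphic and K\"ahler reduction in one framework, that of extended actions on exact Courant algebroids. Their theorems require the action to be free. In this paper we remove that requirement, and carry both classical results into generalized geometry. The conclusion is easiest to state for a Hamiltonian action of a compact connected group $G$ on a compact generalized complex manifold $M$, where no further hypothesis is needed. Every reduced space is Whitney stratified by generalized complex manifolds, and its singularities are those of linear symplectic quotients. If the action preserves a generalized K\"ahler structure, with complex structures $I_\pm$, then the strata are generalized K\"ahler and
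\[
M_+^{ss}\git G^\C\ \cong\ \mu^{-1}(0)/G\ \cong\ M_-^{ss}\git G^\C .
\]
Here the outer terms are analytic Hilbert quotients for $I_+$ and $I_-$, and they induce on each stratum its two reduced complex structures.

Two points require new arguments. First, a generalized moment map is not governed by a symplectic form. We show that the directions moved by an isotropy group are nevertheless symplectic, also after reduction, and this is enough to make the moment map quadratic. Second, the bilinear form $d\mu_a(I_\pm X_b)$ on the Lie algebra has a skew-symmetric term, so there is no Kempf--Ness functional to minimize. We work with the positivity of its symmetric part alone, and separate orbits by a length estimate.

The closest earlier result is due to Goldberg~\cite{Go}. For Hamiltonian actions of compact groups in the sense of Lin and Tolman~\cite{LT}, he partitioned the quotient into generalized complex or generalized K\"ahler manifolds, and left open whether it is a stratified space. The reduction schemes of~\cite{Za,BCMZ} extend~\cite{BCG} in other directions and produce smooth quotients, while~\cite{JRS} treats singular orbit spaces of Dirac manifolds. Y.~Wang~\cite{Wa} proved a Kempf--Ness theorem for generalized K\"ahler manifolds using a different complexification of the action. It assumes a ``strong Hamiltonian'' condition and a locally free action on the zero level. Hu and X.~Wang~\cite{HW} study quotients of Hermitian manifolds satisfying $\operatorname{grad}\mu_a=IX_a$, an identity which forces the skew term above to vanish.

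Several ideas are borrowed. The passage to fixed point sets comes from~\cite{SL,Go}, and the use of the maximum principle from Nitta~\cite{Ni} and Baird--Lin~\cite{BL}. We rely on the equivariant splitting theorem of Frejlich and M\u{a}rcu\c{t}~\cite{FM}. Orbit-convex neighbourhoods are taken from Heinzner~\cite{He} and Sjamaar~\cite{Sj}, and the minimization of $|\mu|^2$ from Kirwan~\cite{Ki}.

Section~\ref{two} recalls extended actions and examines their fixed points. In Section~\ref{three} we prove the reduction theorem for actions with isotropy (Theorem~\ref{red}), which contains Theorems 3.3, 5.2 and 6.1 of~\cite{BCG}. Section~\ref{four} proves the stratification theorem (Theorem~\ref{strat}). One would like it to hold under the sole condition $\J K=K$ used in~\cite{BCG}. We show there that this is false, even for Hamiltonian actions on noncompact manifolds. Section~\ref{five} constructs the two complex structures (Theorem~\ref{gk}); this part is proved only for Hamiltonian actions of compact groups.

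\section{Symmetries and their fixed points}\label{two}

\subsection{Extended actions}

Let $E$ be an exact Courant algebroid over $M$, with anchor $\pi$. We regard $T^*M$ as a subbundle of $E$, with $\IP{\xi,e}=\frac12\xi(\pi e)$. An isotropic splitting identifies $E$ with $TM\oplus T^*M$, with bracket
\begin{equation}\label{bracket}
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-i_Yd\xi+i_Yi_XH
\end{equation}
for a closed 3-form $H$. A \emph{generalized complex structure} is an orthogonal complex structure $\J$ on $E$ whose $+i$-eigenbundle is involutive. It defines a Poisson structure $\Pi=\pi\circ\J|_{T^*M}$ \cite{Gu1}. A \emph{generalized K\"ahler structure} is a commuting pair $(\J_1,\J_2)$ of these for which $\GG=\J_1\J_2$ is positive definite.

Let a connected Lie group $G$ act on $E$ by automorphisms. An \emph{extended action} \cite{BCG} consists of a finite-dimensional $G$-module $\Aa$, an equivariant surjection $\pi:\Aa\to\Gg$ with kernel $\Hh$, and an equivariant linear map $\rho:\Aa\to\Gamma(E)$ such that $[\rho(a),\cdot]$ is the infinitesimal action of $\pi(a)$. The Courant algebra bracket on $\Aa$ is $[a,b]=\pi(a)\cdot b$. Any extended action in the sense of~\cite{BCG} takes this form once $\Aa$ is replaced by its image in $\Gg\oplus\Gamma(E)$.

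We write $X_a$ for the vector field generated by $a\in\Gg$, and
\[
K_x=\rho(\Aa)_x\subset E_x .
\]
The sections $\rho(h)$, $h\in\Hh$, are closed 1-forms. A \emph{moment map} is an equivariant map $\mu:M\to\Hh^*$ with $d\mu_h=\rho(h)$. Its zero set is denoted by $Z$.

The results for free actions are the following. In~\cite{BCG} the submanifold $P$ is taken to be a whole leaf, but its maximality is not used in the proofs.

\begin{theo}[{\cite[Theorems 3.3, 5.2, 6.1]{BCG}}]\label{free}
Let $P$ be a connected invariant integral submanifold of $\pi(K+K^\perp)$ on which $G$ acts freely and properly, and along which $\rho(\Hh)$ has constant rank.
\begin{itemize}
\item[(a)] The bundle $E_{red}=\big(K^\perp/(K\cap K^\perp)\big)|_P\big/G$ is a Courant algebroid over $P/G$ with surjective anchor. It is exact if and only if $\pi(K)\cap\pi(K^\perp)=\pi(K\cap K^\perp)$ along $P$.
\item[(b)] If $E_{red}$ is exact, an invariant generalized complex structure with $\J K=K$ along $P$ induces one on $E_{red}$.
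\item[(c)] If $K$ is isotropic along $P$, an invariant generalized K\"ahler structure with $\J_1K=K$ along $P$ induces one on $E_{red}$, by restriction to $K^\perp\cap\GG K^\perp\cong K^\perp/K$.
\end{itemize}
\end{theo}

\subsection{Fixed point sets}

A superscript $\Lambda$ denotes the points or vectors fixed by a group $\Lambda$. For compact $\Lambda$, averaging shows that an equivariant linear surjection remains surjective on fixed vectors. We use this without comment.

\begin{lemma}\label{fix}
Let a compact group $\Lambda$ act on $E$ by automorphisms, and let $F$ be a component of $M^\Lambda$. Then $E^\Lambda\to F$ is an exact Courant algebroid, and restriction of invariant sections to $F$ preserves brackets. Invariant generalized complex and generalized K\"ahler structures restrict to $E^\Lambda$.
\end{lemma}

\begin{proof}
Averaging gives an invariant isotropic splitting. Along $F$ we have $(TM)^\Lambda=TF$, and restriction of covectors identifies $(T^*M)^\Lambda$ with $T^*F$. Thus $E^\Lambda=TF\oplus T^*F$. Invariant vector fields are tangent to $F$, so~\eqref{bracket} restricts on invariant sections to the bracket twisted by the pullback of $H$.

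An invariant $\J$ preserves $E^\Lambda$. If $L$ is its $+i$-eigenbundle, any section of $L^\Lambda$ extends to a section of $L$, which may be averaged. Hence $L^\Lambda$ is involutive. Commutativity and positivity clearly restrict.
\end{proof}

\subsection{Hamiltonian actions}

An action of $G$ on $E$ preserving $\J$ is \emph{Hamiltonian} if there is an equivariant map $\mu:M\to\Gg^*$ such that the sections $e_a=-\J d\mu_a$ generate the action under the bracket \cite{BCG,LT}. It defines an extended action of $\Aa=\Gg\oplus\Gg$, with moment map $\mu$, by
\begin{equation}\label{ham}
\rho(a,b)=e_a+d\mu_b .
\end{equation}
Since $\J\rho(a,b)=\rho(-b,a)$, we have $\J K=K$. Moreover $\IP{e_a,e_b}=0$ and $2\IP{e_a,d\mu_b}=\mu_{[a,b]}$, so $K$ is isotropic along $Z$.

Borrowing a term from~\cite{BL}, we call the action \emph{compatible} if, for every $a\in\Gg$, the form $d\mu_a$ vanishes wherever $X_a$ does. This is clear when $e_a=X_a$ in some splitting, as in the untwisted actions of~\cite{LT}. It is also automatic on compact manifolds, as was shown in~\cite{Ni,BL}; we include the short argument.

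\begin{lemma}\label{max}
A proper Hamiltonian action is compatible if the zero set of each $X_a$ has compact components.
\end{lemma}

\begin{proof}
Let $F$ be such a component. By properness the closure $\Lambda$ of $\exp(\R a)$ is compact, and $F$ is a component of $M^\Lambda$. The function $\mu_a$ and the section $e_a$ are $\Lambda$-invariant. Put $u=\mu_a|_F$. The restriction of $e_a$ to $F$ has zero anchor and acts trivially on $E^\Lambda$, so it is a closed 1-form $\theta=-\J du$.

Choose a $\J$-invariant maximal positive subbundle of $E^\Lambda$. The anchor identifies it with $TF$, giving an almost Hermitian structure $I$ on $F$. For $v$ in this subbundle,
\[
\theta(\pi v)=-2\IP{\J du,v}=2\IP{du,\J v}=du(I\pi v).
\]
Hence $d(du\circ I)=0$. The trace of this equation reads $\Delta u+Yu=0$ for some vector field $Y$, and the strong maximum principle shows that $u$ is constant. Being invariant, $d\mu_a$ is determined along $F$ by $du$, so it vanishes there.
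\end{proof}

\section{Reduction in the presence of isotropy}\label{three}

At a point with isotropy, the space $K^\perp/(K\cap K^\perp)$ contains directions normal to the orbit type submanifold. We discard them by keeping only the vectors fixed by the isotropy group. Accordingly, we replace the distribution $\pi(K+K^\perp)$ by
\begin{equation}\label{delta}
\Delta_x=\pi(K_x)+\pi\big((K_x^\perp)^{G_x}\big).
\end{equation}

\begin{theo}\label{red}
Let $P$ be an invariant integral submanifold of $\Delta$ on which $G$ acts properly with a single orbit type. Assume that $P/G$ is connected and that $(K_x\cap T_x^*M)^{G_x}$ has constant dimension along $P$.
\begin{itemize}
\item[(a)] The bundle
\[
E_{red}=\Big(\bigsqcup_{x\in P}\frac{(K_x^\perp)^{G_x}}{(K_x\cap K_x^\perp)^{G_x}}\Big)\Big/G
\]
is a Courant algebroid over $P/G$ with surjective anchor. It is exact if and only if $\pi(K_x)\cap\pi(K_x^\perp)$ and $\pi(K_x\cap K_x^\perp)$ have the same $G_x$-fixed vectors for all $x\in P$.
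\item[(b)] If $E_{red}$ is exact, an invariant generalized complex structure with $\J K=K$ along $P$ induces one on $E_{red}$.
\item[(c)] If $K$ is isotropic along $P$, then the dimension hypothesis holds automatically and $E_{red}$ is exact. In this case an invariant generalized K\"ahler structure with $\J_1K=K$ along $P$ induces one on $E_{red}$, by restriction to $(K^\perp\cap\GG K^\perp)^{G_x}$.
\end{itemize}
\end{theo}

\begin{proof}
Let $\Lambda$ be the isotropy group of a point of $P$, let $N$ be its normalizer, and put $G'=N/\Lambda$. Then $G'$ acts freely and properly on $P^\Lambda$, and $P^\Lambda/G'=P/G$. We will apply Theorem~\ref{free} to the Courant algebroid $E^\Lambda$ of Lemma~\ref{fix}, on which $G'$ acts.

The Lie algebra of $G'$ is $\Gg'=\Gg^\Lambda/(\mathrm{Lie}\,\Lambda)^\Lambda$, so $\Aa^\Lambda$ surjects onto it. Let $\Hh'$ be the kernel. For $a\in\Aa^\Lambda$ the section $\rho(a)$ is $\Lambda$-invariant, and restricts to a section $\rho'(a)$ of $E^\Lambda$. By Lemma~\ref{fix}, $[\rho'(a),\cdot]$ is the infinitesimal action of the image of $a$ in $\Gg'$. Thus $\rho'$ is an extended action of the identity component of $G'$.

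The image of $\rho'$ is $K'=K^\Lambda$, and its orthogonal in $E^\Lambda$ is $(K^\perp)^\Lambda$. Taking fixed vectors in~\eqref{delta} gives
\[
TP^\Lambda=\pi(K'+K'^\perp).
\]
Since $G'$ acts freely on $P^\Lambda$, we have there
\[
\rho'(\Hh')=K'\cap T^*(M^\Lambda)=(K\cap T^*M)^\Lambda ,
\]
which has constant rank. If $K$ is isotropic, this space is the annihilator of $\pi(K'^\perp)=TP^\Lambda$ in $T^*(M^\Lambda)$. Its rank is then constant on each component of $P^\Lambda$, and $G'$ permutes these components transitively.

So Theorem~\ref{free} applies to each component of $P^\Lambda$. Its exactness criterion is the one stated in (a), and $\J K=K$ implies $\J K'=K'$. The discrete group $\pi_0(G')$ acts freely and properly on the union of the reduced manifolds, preserving all the induced structures. The quotient is $E_{red}\to P/G$. Replacing $\Lambda$ by a conjugate does not change the result, since $G$ preserves all the data.
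\end{proof}

For a free action $\Delta=\pi(K+K^\perp)$ and $K\cap T^*M=\rho(\Hh)$, and we recover Theorem~\ref{free}.

\section{Stratification of the reduced space}\label{four}

We now ask whether $M_{red}=Z/G$ is made up of reduced manifolds as in Theorem~\ref{red}, and how these fit together. In this section $G$ acts properly, and the extended action has a moment map and preserves $\J$. For $x\in Z$ let
\[
\Hh^x=\{h\in\Hh : d_x\mu_h=0\},
\]
and let $G_x^0$ be the identity component of $G_x$.

\begin{definition}\label{reg}
The moment map is \emph{regular up to isotropy} at $x\in Z$ if there is a linear map $\sigma:\Hh^x\to\Aa$ such that, near $x$:
\begin{itemize}
\item[R1)] $\J\,d\mu_h=\rho(\sigma h)$ for all $h\in\Hh^x$, and $\pi(\sigma\Hh^x)=\Gg_x$;
\item[R2)] the forms $d\mu_h$, $h\in\Hh^x$, vanish at the fixed points of $G_x^0$.
\end{itemize}
\end{definition}

This holds at a regular point of $\mu$ with finite isotropy, where $\Hh^x$ and $\Gg_x$ are zero. It also holds at every point of $Z$ for a compatible Hamiltonian action: there $\Hh^x=\Gg_x$, and we may take $\sigma h=(-h,0)$ in~\eqref{ham}.

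\subsection{The local model}

If a compact group $\Lambda$ acts linearly on a symplectic vector space $(W,\omega)$, its quadratic moment map is $\Phi_a(w)=\frac12\omega(X_a(w),w)$. By~\cite{SL}, the components of the orbit types form a Whitney stratification of the \emph{linear symplectic quotient} $\Phi^{-1}(0)/\Lambda$. Each point has a neighbourhood which is the product of a ball in its stratum with a cone over a compact stratified space.

\begin{theo}\label{strat}
Suppose that at every $x\in Z$ the space $K_x$ is isotropic, $\J K_x=K_x$, and $\mu$ is regular up to isotropy.
\begin{itemize}
\item[(a)] For $x\in Z$, the space $W=\ker d_x\mu/\Gg\cdot x$ has a $G_x$-invariant symplectic form, with quadratic moment map $\Phi$, for which the following holds. A neighbourhood of the zero section of $G\times_{G_x}W$ embeds equivariantly in $M$, so that $[1,0]\mapsto x$ and the part of $G\times_{G_x}\Phi^{-1}(0)$ in it maps onto a neighbourhood of $Gx$ in $Z$.
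\item[(b)] The components of the orbit types form a Whitney stratification of $M_{red}$. Near $[x]$ this space is isomorphic to $\Phi^{-1}(0)/G_x$ near the origin, compatibly with strata and smooth functions.
\item[(c)] Each stratum carries an exact Courant algebroid, with fibre $(K_x^\perp/K_x)^{G_x}$, and a generalized complex structure induced by $\J$. An invariant generalized K\"ahler structure $(\J,\J_2)$ induces one on each stratum.
\end{itemize}
\end{theo}

\begin{proof}
Put $\Lambda=G_x$, $A=\Gg\cdot x$ and $C=\ker d_x\mu$. Then $A\subset C$ by equivariance. For a representation of $\Lambda$, a subscript $0$ denotes the part fixed by $G_x^0$. A subscript $1$ denotes the invariant complement, which is spanned by the images of the elements of $\Gg_x$; we call it the moving part. For $h\in\Hh^x$ write $Y_h=\Pi(d\mu_h)$. By R1), near $x$ these are exactly the vector fields $X_a$ with $a\in\Gg_x$.

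We first bring the critical components of $\mu$ into quadratic form on $M$. The equivariant splitting theorem \cite[Theorem 2]{FM} gives a chart $V\times V'$ centred at $x$, in which $\Lambda$ acts linearly on each factor and
\[
\Pi=\omega^{-1}+\Pi' .
\]
Here $\omega$ is a constant symplectic form on $V$, and $\Pi'$ is a Poisson structure on $V'$ vanishing at $0$. Let $h\in\Hh^x$. The $V'$-component of $Y_h$ is $\Pi'(d\mu_h)$. It is linear and vanishes to second order at $x$, so it is zero. Hence $G_x^0$ acts trivially on $V'$, and R2) gives $\mu_h=0$ on $\{0\}\times V'$. The $V$-component shows that the derivative of $\mu_h$ along $V$ is $i_{Y_h}\omega$. Integrating along $V$, and regarding $\omega$ as a closed 2-form on the whole chart, we obtain
\begin{equation}\label{quad}
\mu_h(v,v')=\tfrac12\omega(Y_h(v),v),\qquad d\mu_h=i_{Y_h}\omega .
\end{equation}

Next we show that the moving part of $W$ is symplectic. The moving part of $T_xM$ is $V_1$, on which $\omega$ is nondegenerate. We claim that
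\begin{equation}\label{orth}
A_1=(C_1)^\omega\quad\text{in }V_1 .
\end{equation}
The annihilator of $C$ is $\rho(\Hh)_x$, so $(C_1)^\omega$ is the moving part of $\Pi(\rho(\Hh)_x)$. Since
\[
\Pi(\rho(\Hh)_x)\subset\pi(\J K_x)=\pi(K_x)=A,
\]
we have $(C_1)^\omega\subset A_1$. Conversely, $A_1$ is spanned by the vectors $[X_b,Y_h](x)$ with $b\in\Gg$ and $h\in\Hh^x$. As $X_b$ preserves $\Pi$ and $\mu$ is equivariant,
\[
[X_b,Y_h]=\Pi\big(d(X_b\mu_h)\big)=\Pi(d\mu_{b\cdot h}).
\]
This proves~\eqref{orth}, and so $\omega$ is nondegenerate on $W_1=C_1/A_1$.

We now solve the remaining equations. Choose a slice $S$ at $x$, and a $\Lambda$-invariant complement $\mathfrak m$ to $\Hh^x$ in $\Hh$. The components of $\mu$ in $\mathfrak m$ define a submersion at $x$, with kernel $C\supset A$. Their zero set in $S$ is therefore, near $x$, an invariant submanifold $Q$ with $T_xQ\cong W$. Moreover
\[
Z\cap S=\{y\in Q:\mu_h(y)=0\text{ for all }h\in\Hh^x\}.
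\]
By Bochner's linearization theorem we identify $Q$ with a neighbourhood of $0$ in $W_0\times W_1$.

Let $\omega_u$ be the restriction of $\omega$ to the fibre $\{u\}\times W_1$, and let $\omega_*$ be the constant symplectic form on $W_1$ found above. The radial homotopy operator on $W_1$ gives primitives $\beta_u$ of $\omega_u-\omega_*$ vanishing at the origin of each fibre. Near $x$ the forms $\omega_*+t(\omega_u-\omega_*)$, $0\le t\le1$, are nondegenerate. Moser's argument, with $u$ as a parameter, gives a local diffeomorphism $\Psi$ which preserves the fibres, fixes $W_0\times\{0\}$, and satisfies $\Psi^*\omega_u=\omega_*$. Every step commutes with $\Lambda$, so $\Psi$ is equivariant.

The fields $Y_h$ are tangent to the fibres. By~\eqref{quad}, on each fibre $\mu_h\circ\Psi$ is a Hamiltonian for $Y_h$ with respect to $\omega_*$, and it vanishes at the origin. Thus
\[
\mu_h(\Psi(u,w))=\tfrac12\omega_*(Y_h(w),w).
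\]
By R1), $Z\cap S$ corresponds to $W_0\times\Phi^{-1}(0)$, where $\Phi$ is the quadratic moment map of $W_1$.

To finish (a) we need an invariant symplectic form on $W_0$; the moment map of $W_0\oplus W_1$ will then again be $\Phi$. If $a\in\Aa$ and $\rho(a)_x$ is a covector, then $\pi(a)\in\Gg_x$. So $a-\sigma h\in\Hh$ for some $h\in\Hh^x$, while $\rho(\sigma h)_x=0$. Therefore
\begin{equation}\label{small}
K_x\cap T_x^*M=\rho(\Hh)_x,\qquad \pi(K_x^\perp)=C .
\end{equation}
It follows that $K_x^\perp/K_x$ is an extension of $W$ by the maximal isotropic subspace $W^*$. The compact group generated by $\Lambda$ and $e^{t\J}$ acts orthogonally on it, so preserves a maximal positive subspace. This subspace projects isomorphically onto $W$. Hence $W$, and with it $W_0$, has an invariant Hermitian structure, and in particular an invariant symplectic form. The slice theorem now gives (a).

Part (b) follows from (a) and the results of~\cite{SL} recalled above, which are local. For (c), note that near the origin the points of $\Phi^{-1}(0)$ with isotropy group $\Lambda$ form the subspace $W^\Lambda$. The preimage $P\subset Z$ of the stratum through $[x]$ is thus a submanifold with $T_xP=A+C^\Lambda$. By~\eqref{small} this is $\Delta_x$, and Theorem~\ref{red} applies.
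\end{proof}

\begin{cor}\label{hamcor}
Theorem~\ref{strat} applies to every proper compatible Hamiltonian action. If $G$ is compact, its conclusions also hold for $\mu^{-1}(G\lambda)/G$, for any $\lambda\in\Gg^*$. In particular, all reduced spaces of a Hamiltonian action of a compact group on a compact generalized complex manifold are Whitney stratified by generalized complex manifolds.
\end{cor}

\begin{proof}
The hypotheses were checked after~\eqref{ham} and Definition~\ref{reg}. For the level $\lambda$, take the product of $M$ with the coadjoint orbit of $-\lambda$, equipped with its invariant K\"ahler structure. The diagonal action is again compatible, and its zero level quotient is $\mu^{-1}(G\lambda)/G$. The last statement follows from Lemma~\ref{max}.
\end{proof}

\subsection{Examples}

The following examples show that the regularity hypothesis cannot be omitted. In each of them $K$ is isotropic along $Z$ and $\J K=K$.

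\begin{example}
Let $M=\C$, with its complex structure and coordinate $z=x+iy$, and let $G$ be trivial. Given a closed set $F\subset\C$, choose a smooth function $f\geq0$ with zero set $F$. Take $\Aa=\Hh=\R^3$ and $\mu=(f,xf,yf)$. Then $K=0$ on $F$ and $K=T^*M$ elsewhere, so $\J K=K$ everywhere, and $M_{red}=F$. Thus the condition $\J K=K$ alone allows the reduced space to be a Cantor set.
\end{example}

\begin{example}
Let $G$ be trivial, and let $\mu=(\mathrm{Re}f,\mathrm{Im}f)$ for a nonconstant holomorphic function $f$ on $\C^n$. Then R1) holds, but R2) fails at the critical points. For $f=z_1z_2$ on $\C^2$ the reduced space is singular although there is no isotropy, so Theorem~\ref{strat}(a) fails. Reduced spaces involving such holomorphic singularities are not treated here.
\end{example}

\begin{example}\label{half}
On $\C\times\C$, with coordinates $(v,z)$, let $\J_1$ be symplectic on the first factor and complex on the second. Exchanging these roles gives $\J_2$, and the pair is generalized K\"ahler. For
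\[
\mu=\tfrac12|v|^2-\mathrm{Re}\,z,
\]
the section $-\J_1d\mu$ is the sum of the rotation field in $v$ and the closed form $\pm d(\mathrm{Im}\,z)$. The resulting circle action is Hamiltonian but not compatible. Here $M_{red}$ is the half-plane $\mathrm{Re}\,z\geq0$. It is not a complex space, and its boundary stratum, being a line, has no generalized complex structure.
\end{example}

\section{Singular generalized K\"ahler quotients}\label{five}

From now on $G$ is compact and connected, with complexification $G^\C=G\exp(i\Gg)$, and $\Gg$ has an invariant inner product.

\subsection{Complex quotients}

We use the following facts about a unitary representation $R$ of a compact group $\Lambda$, and the affine quotient $p:R\to R\git\Lambda^\C$. They apply equally to closed invariant subvarieties.
\begin{itemize}
\item[Q1)] Each fibre of $p$ contains exactly one closed orbit. For $y\in R$ there is $a\in\mathrm{Lie}\,\Lambda$ such that $\exp(ita)y$ converges, as $t\to\infty$, to a point of the closed orbit in the fibre of $y$ \cite{Bi,RS}. The convergence is exponentially fast, since $ia$ is a Hermitian operator.
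\item[Q2)] If the norm on $\Lambda^\C v$ is critical at $v$, then this orbit is closed, the norm attains its minimum on it exactly along $\Lambda v$, and the stabilizer of $v$ is $\Lambda_v^\C$ \cite{KN}. The restriction of $p$ to the set of such vectors is proper and surjective \cite{Sch}. In particular, $p$ maps neighbourhoods of $0$ to neighbourhoods of $p(0)$.
\item[Q3)] In a smooth invariant subvariety, a closed orbit with stabilizer $\Lambda'$ has a saturated neighbourhood equivariantly biholomorphic to one of the zero section in $\Lambda^\C\times_{\Lambda'}W'$, for a representation $W'$ \cite{Sn}. Invariant holomorphic germs at $0\in R$ are pulled back from $R\git\Lambda^\C$ \cite{Lu}.
\end{itemize}
An \emph{analytic Hilbert quotient} of a holomorphic $G^\C$-space is an invariant, locally Stein, surjective map onto a complex space whose structure sheaf is the sheaf of invariant holomorphic functions. The map $p$ is an example, and the notion is local on the target.

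In the next statement $X_a$ is the velocity field of $\exp(ta)$.

\begin{prop}\label{kn}
Let $G$ act on a Hermitian manifold $(M,g,I)$ by holomorphic isometries. Let $\mu:M\to\Gg^*$ be a smooth equivariant map such that, for all $a\in\Gg$,
\begin{equation}\label{mono}
d\mu_a(IX_a)=|X_a|^2,\qquad d\mu_a=0\ \text{ wherever }X_a=0 .
\end{equation}
Put $Z=\mu^{-1}(0)$, and let $\OO$ be the sheaf of functions on $Z/G$ which are locally restrictions of $G$-invariant holomorphic functions on open subsets of $M$.
\begin{itemize}
\item[(a)] $(Z/G,\OO)$ is a complex space. Near $[x]$ it is isomorphic to a neighbourhood of the origin in $W\git G_x^\C$, where $W=T_xM/(\Gg\cdot x+I\Gg\cdot x)$.
\item[(b)] If the action extends to a holomorphic action of $G^\C$, then
\[
M^{ss}=\{m\in M:\overline{G^\C m}\cap Z\neq\emptyset\}
\]
is open, and the map $Z\to Z/G$ extends to an analytic Hilbert quotient $M^{ss}\to Z/G$.
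\end{itemize}
\end{prop}

\begin{proof}
Fix $x\in Z$ and put $\Lambda=G_x$. If $X_a=IX_b$ at $x$, then $|X_b|^2=d\mu_b(X_a)=0$ there, so the orbit $Gx$ is totally real.

\smallskip\noindent{\bf The model.}
Choose a real orthogonal representation $R_0$ of $G$ with a vector $v$ whose stabilizer is $\Lambda$. Choose also a unitary representation $R_1$ of $G$ which contains $W$ as a $\Lambda$-submodule. Since $v$ is real, Q2) applies to it in $R_0\otimes\C$. Hence
\[
Y=\{(\gamma v,\gamma w):\gamma\in G^\C,\ w\in W\}\cong G^\C\times_{\Lambda^\C}W
\]
is a closed subvariety of $(R_0\otimes\C)\oplus R_1$, with quotient $p:Y\to W\git\Lambda^\C$. The function $\nu(y)=|y|^2-|v|^2$ on $Y$ is proper, nonnegative and $G$-invariant, and vanishes exactly on $G(v,0)$. It is convex along each curve $t\mapsto\exp(ita)y$.

Realize $W$ as an invariant complex subspace of $T_xM$. Holomorphic linearization of $\Lambda$ at $x$ gives an equivariant holomorphic embedding $s$ of a ball in $W$, with $s(0)=x$ and tangent to this subspace. Let $\mathfrak q$ be an invariant complement to $\Gg_x$ in $\Gg$, and let $\phi_b$ be the time-one flow of $IX_b$. The maps
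\[
[k,b,w]\mapsto k\exp(ib)(v,w)\in Y,\qquad [k,b,w]\mapsto k\,\phi_b(s(w))\in M
\]
are equivariant open embeddings of a small ball bundle in $G\times_\Lambda(\mathfrak q\times W)$. Let $\iota$ be the resulting identification of a tube in $Y$ with a tube in $M$.

The map $\iota$ is holomorphic. Indeed, $G^\C$ acts locally and holomorphically on $M$, and the holomorphic map $(\gamma,w)\mapsto\gamma s(w)$ is defined near $(1,0)$. It is invariant under $\Lambda$ near the identity, hence locally under $\Lambda^\C$. So it descends to a holomorphic map near $(v,0)\in Y$, which is $\iota$. By equivariance $\iota$ is holomorphic on a smaller tube. We use it to regard $x$, $\mu$ and $Z$ as objects on that tube in $Y$.

Choose $\eps>0$ so that $U'=\{\nu<2\eps\}$ lies in the tube, and put $U=\{\nu<\eps\}$. These sets have three properties.
\begin{itemize}
\item[(i)] A segment of a curve $\exp(ita)y$ with endpoints in $U$, or in $U'$, stays in that set. This follows from the convexity of $\nu$.
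\item[(ii)] Along such a segment $\mu_a$ is strictly increasing, unless $X_a(y)=0$. This is the first condition in~\eqref{mono}.
\item[(iii)] If $y\in U'$ and $X_a(y)=0$, then $\mu_a(y)=0$. Indeed, scaling the fibres of the tube joins $y$ to $Gx$ within the zero set of $X_a$, and the second condition in~\eqref{mono} applies.
\end{itemize}

\smallskip\noindent{\bf Injectivity.}
Let $z\in Z\cap U'$. If $k\exp(ia)z$ also lies in $Z\cap U'$, then (i) and (ii) give $X_a(z)=0$. Hence
\[
G^\C z\cap Z\cap U'=Gz,
\]
and the stabilizer of $z$ in $G^\C$ is $G_z^\C$.

The orbit $G^\C z$ is closed in $Y$. Otherwise Q1) gives $a\in\Gg$ with $X_a(z)\ne0$ such that $\exp(ita)z$ has a limit $y$. The function $\nu$ is convex and bounded on this ray, hence nonincreasing, so the ray and $y$ lie in $U'$. Now $\mu_a(y)>0$ by (ii), while $X_a(y)=0$. This contradicts (iii). By Q1), the nonempty fibres of $p$ on $Z\cap U'$ are therefore single $G$-orbits.

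\smallskip\noindent{\bf Surjectivity.}
By the last step, $\mu$ has no zero on the compact set $\partial U\cap p^{-1}(p(x))$. So there are $\delta>0$ and an open neighbourhood $B$ of $p(x)$ such that $|\mu|^2>\delta$ on $\partial U\cap p^{-1}(B)$. Using Q2), shrink $B$ so that every fibre over $B$ contains a point of $U$ with $|\mu|^2<\delta$.

On the intersection of such a fibre with $\overline U$, the function $|\mu|^2$ attains its minimum at a point $z\in U$. Let $a\in\Gg$ be dual to $\mu(z)$. Then
\[
0=\frac{d}{dt}\Big|_{t=0}|\mu(\exp(ita)z)|^2=2\,d_z\mu_a(IX_a)=2|X_a(z)|^2 .
\]
By (iii), $|\mu(z)|^2=\mu_a(z)=0$.

Put $Y_B=p^{-1}(B)$ and $Z_B=Z\cap U\cap Y_B$. This set equals $Z\cap\overline U\cap Y_B$, so $p:Z_B\to B$ is proper. It induces a bijection, and hence a homeomorphism, $Z_B/G\to B$.

It remains to compare the sheaves. Holomorphic functions on $B$ pull back to invariant ones. Conversely, let $f$ be $G$-invariant and holomorphic near $Gz$, with $z\in Z_B$. Then $f$ is locally constant on $G^\C$-orbits, so it is determined near $z$ by its restriction to the slice given by Q3). That restriction is invariant under $G_z$, hence is pulled back from the quotient of the slice. Thus $f$ is pulled back from $B$ near $Gz$. This proves (a).

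\smallskip\noindent{\bf The global quotient.}
Suppose now that $G^\C$ acts on $M$. By (i), the formula $\iota(\gamma y)=\gamma\iota(y)$ consistently extends $\iota|_U$ to $G^\C U$. This set contains $Y_B$, since every orbit in $Y_B$ has a point of $Z_B$ in its closure. We obtain an equivariant local biholomorphism $\iota:Y_B\to M$.

For $m\in M$ and $b\in\Gg$, let $\ell$ be the length of the path $\exp(isb)m$, $0\le s\le1$. By the Cauchy--Schwarz inequality and~\eqref{mono},
\begin{equation}\label{length}
\ell^2\le\int_0^1|X_b|^2\,ds=\mu_b(\exp(ib)m)-\mu_b(m)\le|b|\,\big(|\mu(m)|+|\mu(\exp(ib)m)|\big).
\end{equation}
For $\gamma=k\exp(ib)$ write $|\gamma|=|b|$. This is a distance to the base point in the symmetric space of $G^\C$, so $|\gamma'\gamma^{-1}|\le|\gamma'|+|\gamma|$. We say that $m$ \emph{approaches} $z\in Z$ if there are $\gamma_t\in G^\C$ and $c>0$ such that, as $t\to\infty$,
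\[
\gamma_tm\to z,\qquad|\gamma_t|=O(t),\qquad|\mu(\gamma_tm)|=O(e^{-ct}).
\]
For $y\in Y_B$, Q1) provides elements $\gamma_t=\gamma\exp(ita)$ such that $\gamma_ty$ converges exponentially fast in $Y$ to a point $z\in Z_B$ with $p(z)=p(y)$. So $\iota(y)$ approaches $z$.

Suppose that $m$ approaches $z$ by $\gamma_t$ and $z'$ by $\gamma'_t$. Write $\gamma'_t\gamma_t^{-1}=k_t\exp(ib_t)$, so that $|b_t|=O(t)$. By~\eqref{length}, the length of the path
\begin{equation}\label{path}
\exp(isb_t)\gamma_tm,\qquad0\le s\le1,
\end{equation}
tends to zero. This path joins $\gamma_tm$ to $k_t^{-1}\gamma_t'm$, and therefore $Gz=Gz'$.

The same argument shows that $\iota$ is injective on $Y_B$. Let $m=\iota(y)=\iota(y')$, and choose $\gamma_t$ and $\gamma_t'$ for $y$ and $y'$ as above. For large $t$ the path~\eqref{path} stays in $\iota(U)$, so it is the image of the path $\exp(isb_t)\gamma_ty$ in $U$. Thus $\gamma'_ty$ and $\gamma'_ty'$ both lie in $U$, and they have the same image. Hence $y=y'$.

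The union of the sets $\iota(Y_B)$, as $x$ runs over $Z$, is open and $G^\C$-invariant. It contains $Z$ and lies in $M^{ss}$, so it equals $M^{ss}$. Define $q:M^{ss}\to Z/G$ by sending $m$ to the orbit which it approaches. Identifying $B$ with $Z_B/G$, we have $q\circ\iota=p$. If $q(m)\in B$, then the orbit of $m$ meets the open invariant set $\iota(Y_B)$, so $q^{-1}(B)=\iota(Y_B)$. Thus $q$ is isomorphic over $B$ to $p:Y_B\to B$, which proves (b).
\end{proof}

\subsection{Reduction procedure}

Let $(\J_1,\J_2)$ be a generalized K\"ahler structure. The $\pm1$-eigenbundles $E_\pm$ of $\GG$ project isomorphically onto $TM$. There is an isotropic splitting in which $E_\pm=\{Y\pm gY\}$ for a Riemannian metric $g$. Transporting $\J_1|_{E_\pm}$ to $TM$ gives integrable complex structures $I_\pm$, both Hermitian for $g$ \cite{Gu2}.

\begin{theo}\label{gk}
Let a compact connected group $G$ preserve $(\J_1,\J_2)$, and suppose that the action is Hamiltonian for $\J_1$ and compatible. Then $M_{red}=Z/G$ is Whitney stratified by generalized K\"ahler manifolds, and for each choice of sign the following hold.
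\begin{itemize}
\item[(a)] The invariant $I_\pm$-holomorphic functions make $M_{red}$ a normal complex space with rational singularities. Near $[x]$ it is isomorphic to a neighbourhood of the origin in $W_\pm\git G_x^\C$, where $W_\pm=T_xM/(\Gg\cdot x+I_\pm\Gg\cdot x)$.
\item[(b)] Each stratum, with the complex structure $I_\pm^{red}$ of its generalized K\"ahler structure, is a locally closed complex submanifold of this space.
\item[(c)] If the action extends to a holomorphic action of $G^\C$ on $(M,I_\pm)$, then this space is the analytic Hilbert quotient $M_\pm^{ss}\git G^\C$.
\end{itemize}
If $M$ is compact, both compatibility and the extension in (c) are automatic.
\end{theo}

\begin{proof}
The stratification is given by Corollary~\ref{hamcor}. The group preserves $g$ and $I_\pm$. Write $e_a=X_a+\xi_a$ in the splitting above. Then
\begin{equation}\label{skew}
d\mu_a(I_\pm X_b)=2\IP{d\mu_a,\J_1(X_b\pm gX_b)}=2\IP{e_a,X_b\pm gX_b}=\xi_a(X_b)\pm g(X_a,X_b);
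\end{equation}
compare \cite{Ni,BL,Wa}. The term $\xi_a(X_b)$ is skew-symmetric, because $\IP{e_a,e_b}=0$. So~\eqref{mono} holds for $I_\pm$, after changing the sign of $\mu$ if necessary. Parts (a) and (c) follow from Proposition~\ref{kn}, since a linear quotient by a reductive group is normal and has rational singularities~\cite{Bo}.

For (b), let $P\subset Z$ be the preimage of a stratum, and let $x\in P$. By Theorem~\ref{red}(c), the eigenspaces of the reduced generalized metric are $(K_x^\perp\cap E_\pm)^{G_x}$. Hence
\[
\tau_\pm=\pi\big((K_x^\perp\cap E_\pm)^{G_x}\big)\subset T_xP
\]
is $I_\pm$-invariant, and the quotient map identifies $(\tau_\pm,I_\pm)$ with the tangent space of $(P/G,I_\pm^{red})$. Invariant $I_\pm$-holomorphic functions therefore restrict to holomorphic functions on the stratum. In other words, its inclusion in $M_{red}$ is holomorphic.

If $X_a+I_\pm X_b\in\tau_\pm$ at $x$, then applying $d\mu_b$ gives $X_b(x)=0$. It follows that $X_a(x)\in\tau_\pm\cap\Gg\cdot x=0$. So $\tau_\pm$ injects into $W_\pm^{G_x}$. The invariant linear functions on $W_\pm$ define holomorphic functions on $M_{red}$ near $[x]$, and their differentials separate the vectors of $\tau_\pm$. The inclusion of the stratum is thus an immersion. It is also a homeomorphism onto a locally closed set, which proves (b).

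For compact $M$, compatibility is Lemma~\ref{max}. The action extends to $G^\C$ because the automorphism group of a compact complex manifold is a complex Lie group.
\end{proof}

Taking the product with a coadjoint orbit, as in Corollary~\ref{hamcor}, gives the corresponding statement at every level of $\mu$. Example~\ref{half} shows that compatibility is needed when $M$ is not compact.

\subsection{A generalized K\"ahler conifold}

We end with a quotient which is not an orbifold, obtained by adapting the deformations used in~\cite{BCG,LT}.

\begin{example}
Let $S^1$ act on $\C^4$ with weights $(1,1,-1,-1)$ on $(z_0,z_1,z_2,z_3)$. Keep the standard symplectic structure $\J_1$, and deform the complex structure $\J_2$ by
\[
\eps=\tfrac12z_0z_3\,(\partial_1+\tfrac12d\bar z_1)\wedge(\partial_2-\tfrac12d\bar z_2).
\]
The coefficient is holomorphic and independent of $z_1$ and $z_2$, so $\eps$ satisfies the Maurer--Cartan equation. As in \cite[Section 6.2]{BCG}, the result is a generalized K\"ahler structure near the origin. It is invariant, since $\eps$ has weight zero. The action is compatible because $\J_1$ is symplectic, and its moment map is proportional to $|z_0|^2+|z_1|^2-|z_2|^2-|z_3|^2$.

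The reduced space is a cone near its vertex, and is generalized K\"ahler away from it. Since $\eps$ vanishes at the origin, both $W_+$ and $W_-$ are isomorphic to $\C^4$ with weights $(1,1,-1,-1)$. By Theorem~\ref{gk}, the two complex structures on the smooth part extend across the vertex, and each has there the ordinary double point $\{u_1u_2=u_3u_4\}\subset\C^4$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BL} T.~Baird and Y.~Lin, \emph{Topology of generalized complex quotients}, J. Geom. Phys. 60 (2010); arXiv:0802.1341.

\bibitem{Bi} D.~Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. 93 (1971).

\bibitem{Bo} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem{BCMZ} H.~Bursztyn, A.~Cattaneo, R.~Mehta and M.~Zambon, \emph{Graded geometry and generalized reduction}, arXiv:2306.01508.

\bibitem{BCG} H.~Bursztyn, G.~Cavalcanti and M.~Gualtieri, \emph{Reduction of Courant algebroids and generalized complex structures}, Adv. Math. 211 (2007); arXiv:math/0509640.

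\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. 287 (2017); arXiv:1306.6055.

\bibitem{Go} T.~Goldberg, \emph{Singular reduction of generalized complex manifolds}, SIGMA 6 (2010), 081; arXiv:1003.1773.

\bibitem{Gu1} M.~Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011).

\bibitem{Gu2} M.~Gualtieri, \emph{Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014).

\bibitem{He} P.~Heinzner, \emph{Geometric invariant theory on Stein spaces}, Math. Ann. 289 (1991).

\bibitem{HL} P.~Heinzner and F.~Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem{HW} Y.~Hu and X.~Wang, \emph{Generalized moment maps, reduction and complex quotients}, arXiv:2508.07168.

\bibitem{JRS} M.~Jotz, T.~Ratiu and J.~\'Sniatycki, \emph{Singular reduction of Dirac structures}, Trans. Amer. Math. Soc. 363 (2011).

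\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{LT} Y.~Lin and S.~Tolman, \emph{Symmetries in generalized K\"ahler geometry}, Comm. Math. Phys. 268 (2006).

\bibitem{Lu} D.~Luna, \emph{Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif}, Ann. Inst. Fourier 26 (1976).

\bibitem{Ni} Y.~Nitta, \emph{Convexity properties of generalized moment maps}, J. Math. Soc. Japan 61 (2009).

\bibitem{RS} R.~Richardson and P.~Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem{Sch} G.~Schwarz, \emph{The topology of algebraic quotients}, in Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989.

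\bibitem{Sj} R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995).

\bibitem{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces and reduction}, Ann. of Math. 134 (1991).

\bibitem{Sn} D.~Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. 259 (1982).

\bibitem{Wa} Y.~Wang, \emph{The GIT aspect of generalized K\"ahler reduction. I}, arXiv:1803.01178.

\bibitem{Za} M.~Zambon, \emph{Reduction of branes in generalized complex geometry}, J. Symplectic Geom. 6 (2008).

\end{thebibliography}

\end{document}
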